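\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\tr{\mathrm{tr}}
\def\Re{\mathrm{Re}\,}
\def\Ns{N_{\rm s}}
\def\Nf{N_{\rm f}}
\def\Z{\mathbb Z}
\def\P{\mathbf P}
\def\T{\mathbf T}
\def\X{\mathcal X}
\def\V{\mathcal V}
\def\one{\mathbf 1}
\def\p{{\rm (p)}}
\def\d{{\rm (d)}}
\def\half{\tfrac12}

\title{Non-perturbative large $N$ orbifold equivalence\\ beyond unbroken symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large deviation methods are used to compare $U(N)$ lattice gauge theories containing adjoint scalars and massive fermions with their orbifold projections, at arbitrary couplings. For these theories, Kovtun, \"Unsal and Yaffe tied large $N$ equivalence to two conditions: unbroken projection symmetry in the parent, and unbroken theory space symmetry in the daughter. We prove that the first condition can be dropped for the free energy, and for the generating functional of Wilson loops and flavor singlet mass and hopping terms. The free energy of a daughter never exceeds that of its parent, and the two agree exactly when the daughter has an equilibrium state which is uniform in theory space. The $\Z_2$ projection under which the scalars are odd satisfies this in every phase, including one in which we show the projection symmetry to be spontaneously broken. For arbitrary finite projection groups, Abelian or not, we find the optimal lower bound on daughter free energies, and hence a single necessary and sufficient condition for all daughters to be equivalent to the parent. For Gaussian scalars we also bound the finite $N$ error, and express twisted sector fluctuations in terms of those of the parent.
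\end{abstract}

\section{Introduction}

The subject of this paper is the range of validity of large $N$ orbifold equivalence. An orbifold projection turns a ``parent'' gauge theory into a ``daughter'' by discarding all fields which transform non-trivially under a finite group $\P$ of gauge and flavor transformations. The planar diagrams of the two theories agree \cite{KS,BJ}. It was proposed that the agreement extends beyond perturbation theory \cite{Schmaltz,Strassler}, but there are examples in which it does not \cite{Tong}.

Kovtun, \"Unsal and Yaffe studied this question for lattice gauge theories with adjoint staggered fermions and adjoint scalars, the scalar potential being an arbitrary function of $\tr\,\phi^\dagger\phi$. They first established equivalence at strong coupling and large mass \cite{KUY1}. Then, using coherent states, they showed for Abelian $\P$ that the large $N$ dynamics in the $\P$-invariant sector of the parent coincides with that in the sector of the daughter invariant under the ``theory space'' permutations of its gauge group factors \cite{KUY2}. Correlators of invariant, or neutral, operators therefore agree if (\emph{i}) $\P$ is unbroken in the parent and (\emph{ii}) the theory space symmetry is unbroken in the daughter. These two conditions have been used ever since as the necessary and sufficient criterion for equivalence \cite{KUY3,HHKY,HTW}. The criterion gives no information in a phase where either symmetry is broken. Nor does it say when (\emph{ii}) holds, which has had to be investigated one daughter at a time.

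Our goal is to address both points, for the same class of theories. We derive a variational formula for the large $N$ free energy which holds in every phase of the parent and of every daughter. Its couplings may depend on position, so it is also the generating functional of Wilson loops and of flavor singlet mass and hopping terms. We call two theories \emph{equivalent} when these free energies agree. The formula leads to the following results.
\begin{itemize}
\item[A.] Condition (\emph{i}) is not needed. A daughter is equivalent to its parent if and only if it has an equilibrium state which is uniform in theory space. This holds for every finite group $\P$, and for quivers with no symmetry at all.
\item[B.] For the $\Z_2$ projection under which all scalars are odd and all fermions even, condition (\emph{ii}) holds automatically. This daughter is equivalent to its parent for every gauge coupling and every scalar potential, although $\P$ is spontaneously broken for a large set of potentials.
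\item[C.] The free energies of all daughters lie in an interval whose endpoints we identify exactly. All daughters are equivalent to the parent if and only if the endpoints coincide. When $\P$ acts only on scalar flavors, nothing but a first order transition in the parent can separate them. When the scalars are Gaussian or absent, equivalence for the $(-1)^F$ projection implies equivalence for all other projections.
\item[D.] For Abelian projections of Gaussian scalars, the difference of free energies at finite $N$ is bounded by variances of Wilson loops in the parent. Gaussian fluctuations of the parent's loops determine those of the daughter, including the twisted (non-neutral) sector, which lies outside the scope of Ref.~\cite{KUY2}.
\end{itemize}

Several of our tools are borrowed. Comparing large $N$ theories by expanding matter determinants in Wilson loops is the method of Refs.~\cite{ASV,Patella} for orientifolds, and is standard for free quiver theories on a sphere \cite{LO}. Our treatment of the scalar potential follows the spherical model \cite{BK}, and the condition in result C is related to equivalence of ensembles \cite{EHT}. Formulas like those of result D are known for the localized matrix models of $\mathcal N=2$ quivers \cite{Billo,BKor}. The main new step is to show that a daughter can imitate a symmetry breaking condensate of its parent by using a single direction in color space, at a cost in entropy of order $N$ rather than $N^2$.

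Section 2 sets up the large $N$ limit. Section 3 derives the variational formula for the parent and exhibits a phase with broken flavor symmetry. Section 4 treats the daughters, and Section 5 compares the two.\footnote{We use the Euclidean form \cite{KUY1} of the lattice theories. Ref.~\cite{KUY2} presents its argument in Hamiltonian form and notes that either may be used.}

\section{Large $N$ limits as variational problems}

Let $\Lambda$ be a finite, connected, bipartite lattice, such as a periodic cubic lattice with even sides. A gauge field assigns a matrix $U[\ell]\in U(N)$ to each oriented link, with $U[\bar\ell]=U[\ell]^\dagger$. It defines a \emph{loop functional}
\begin{equation}
\tau_U(C)=\frac1N\,\tr\,U[C]
\end{equation}
on closed paths $C$. Let $\X$ be the closure of the set of all $\tau_U$, for all $N$, under convergence loop by loop. There are countably many loops and $|\tau_U(C)|\le1$, so $\X$ is compact and metrizable.

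By a diagonal argument, every sequence $N\to\infty$ has a subsequence along which $N^{-2}\ln{\rm Haar}(\tau_U\in O)$ converges in $[-\infty,0]$ for all $O$ in a countable base of $\X$. Theorem 4.1.11 of Ref.~\cite{DZ}, together with compactness, then gives a lower semicontinuous function $I:\X\to[0,\infty]$, with minimum zero, such that
\begin{equation}
\begin{split}
\limsup N^{-2}\ln{\rm Haar}(\tau_U\in\mathcal C)&\le-\inf_{\mathcal C}I\qquad(\mathcal C\text{ closed}),\\
\liminf N^{-2}\ln{\rm Haar}(\tau_U\in O)&\ge-\inf_{O}I\qquad(O\text{ open}).
\end{split}
\label{ldp}
\end{equation}
The function $-I$ is a version of Voiculescu's microstates free entropy \cite{Voic}. We will not need its form, only the fact that it is independent of the couplings and the matter content.

All limits are taken along a sequence on which (\ref{ldp}) holds. When a $U(N)^m$ daughter is compared with the $U(N)$ parent, this involves no assumption, and a difference shown to vanish along every such sequence vanishes as $N$ runs through all integers. When different ranks $N$ and $dN$ are compared, as for non-Abelian $\P$ or a $U(mN)$ parent, we assume that (\ref{ldp}) holds for them with the same $I$. This is the usual premise that the large $N$ limit exists.\footnote{By Bryc's theorem (Theorem 4.4.2 of Ref.~\cite{DZ}), it holds if the pure gauge free energy has a large $N$ limit for every continuous action. Existence of such limits is open as a mathematical problem \cite{Jekel}. Some premise of this kind is implicit in Ref.~\cite{KUY2}, since without matter fields the equivalence just compares $U(mN)$ and $U(N)$ Yang--Mills theory.}

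For a theory with partition function $Z$ and gauge group of dimension $D$, we write
\begin{equation}
\omega_N=D^{-1}\ln Z,\qquad \omega=\lim_{N\to\infty}\omega_N ,
\end{equation}
so that $-\omega$ is the free energy per gluon. In each theory we will find a function $\Omega$ of the loop functionals and scalar densities. It will be upper semicontinuous, have compact superlevel sets, and satisfy
\begin{equation}
\omega=\max\Omega,\qquad \limsup D^{-1}\ln Z[\mathcal C]\le\sup_{\mathcal C}\Omega ,
\label{var}
\end{equation}
where $Z[\mathcal C]$ is the contribution to $Z$ from any closed set $\mathcal C$ of these variables. The maximizers of $\Omega$ will be called \emph{equilibrium states}. By (\ref{var}), any open set containing all of them has probability tending to one.

\section{Parent theory}

\subsection{Lattice action}

The parent contains $\Ns$ complex adjoint scalars $\phi^a[s]$ and $\Nf$ adjoint staggered fermions. Let $D=N^2$, and collect the scalars at site $s$ into a vector $\Phi_s=\sqrt N(\phi^1[s],\dots,\phi^{\Ns}[s])$ with $\Ns D$ components. Define the densities
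\begin{equation}
\chi_s=|\Phi_s|^2/D=\tr\big(\phi^a[s]^\dagger\phi^a[s]\big)/N .
\end{equation}
With $R[\ell]\phi=U[\ell]\,\phi\,U[\ell]^\dagger$, the scalar and fermion hopping operators are
\begin{equation}
(K\Phi)_s=\sum_{\ell=\langle ss'\rangle}\frac{\kappa_\ell}2\,R[\ell]\,\Phi_{s'},\qquad
(K_{\rm f}\psi)_s=\sum_{\ell=\langle ss'\rangle}\frac{\eta_\ell}2\,R[\ell]\,\psi_{s'} .
\end{equation}
Here $\kappa_\ell=\kappa_{\bar\ell}>0$. The real numbers $\eta_\ell=-\eta_{\bar\ell}$ include the staggered signs and the boundary conditions. After the Grassmann integration,
\begin{equation}
Z^\p=\int dU\;e^{N^2S(\tau_U)}\,\det(M+K_{\rm f})^{\Nf}\int d\Phi\;e^{\langle\Phi,K\Phi\rangle-D\V(\chi)} .
\label{Zp}
\end{equation}
The matrix $M$ is diagonal, with a positive mass at each site, and $d\Phi$ is normalized by $\int d\Phi\,e^{-|\Phi|^2}=1$.

The theories of Refs.~\cite{KUY1,KUY2} have the Wilson action $S(\tau)=\widetilde\beta\sum_p\Re\tau(\partial p)$ and $\V=\sum_sV(\chi_s)$. We allow any continuous real $S$ and $\V$, subject to a stability condition. Let $K_0$ be the $|\Lambda|\times|\Lambda|$ matrix obtained from $K$ by replacing each $R[\ell]$ with the number 1. Regard $\sigma\in\mathbb R^\Lambda$ as a diagonal matrix, and define the open convex set
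\begin{equation}
\Sigma=\{\sigma:\ \sigma-K_0\text{ is positive definite}\},\qquad G_\sigma=(\sigma-K_0)^{-1}.
\end{equation}
Stability means that $\V(\chi)\ge\sigma^0\cdot\chi-{\rm const}$ for some $\sigma^0\in\Sigma$.

\subsection{Matter determinants}

For later use, consider a single $N\times N'$ matter field coupled to two gauge fields, with $R[\ell]\phi=U[\ell]\,\phi\,U'[\ell]^\dagger$. Write $\tau=\tau_U$ and $\tau'=\tau_{U'}$. The trace of $R$ around a loop $C$ is $NN'\,\tau(C)\overline{\tau'(C)}$.

Since each $R[\ell]$ is unitary, $\langle\Phi,(\sigma-K)\Phi\rangle\ge\langle u,(\sigma-K_0)u\rangle$ with $u_s=|\Phi_s|$. For $\sigma\in\Sigma$, it follows that $\sigma-K$ is positive and that its inverse has norm at most $\|G_\sigma\|$. The hopping expansion gives
\begin{equation}
B_\sigma(\tau,\tau')\equiv-\frac{\ln\det(\sigma-K)}{NN'}
=-\sum_s\ln\sigma_s+\sum_Cw_\sigma(C)\,\Re\big[\tau(C)\overline{\tau'(C)}\big],
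\label{B}
\end{equation}
where $C$ runs over based closed paths of positive length $|C|$, and
\begin{equation}
w_\sigma(C)=\frac1{|C|}\prod_{\ell=\langle ss'\rangle\in C}\frac{\kappa_\ell}{2\sigma_s}>0 .
\label{w}
\end{equation}
The total weight of paths of length $l$ is ${\rm Tr}\,(\sigma^{-1/2}K_0\,\sigma^{-1/2})^l/l$. By the Perron--Frobenius theorem, a vector $\sigma$ with positive entries lies in $\Sigma$ exactly when this matrix has spectral radius less than one, that is, exactly when $\sum_Cw_\sigma(C)<\infty$. The convergence is then geometric.

Thus (\ref{B}) defines a symmetric function on $\X\times\X$ which is jointly continuous, together with its $\sigma$-derivatives. It is convex and non-increasing in $\sigma$, and Hadamard's inequality gives
\begin{equation}
B_\sigma(\tau,\tau')\ge-\sum_s\ln\sigma_s .
\label{had}
\end{equation}
These three properties hold for matrices and extend to $\X\times\X$ by continuity.

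For fermions, $A=M^{-1/2}K_{\rm f}M^{-1/2}$ is anti-Hermitian and anticommutes with the sublattice parity. Hence $\det(M+K_{\rm f})=\det M\,\det(1-A^2)^{1/2}>0$, and we set
\begin{equation}
F(\tau,\tau')=\frac{\ln\det(M+K_{\rm f})}{NN'} .
\end{equation}
The norm of $A$ is bounded independently of the gauge fields. Approximating $\ln(1+x)$ by polynomials on a bounded interval of $x\ge0$ expresses $F$ as a uniform limit of finite real combinations of the $\Re[\tau(C)\overline{\tau'(C)}]$. So $F$ also extends to a continuous symmetric function on $\X\times\X$, however small the masses are.

\subsection{Large $N$ free energy}
\label{sec:free}

We claim that (\ref{var}) holds in the parent with
\begin{equation}
\Omega^\p(\tau,\chi)=S(\tau)-I(\tau)+\Nf F(\tau,\tau)-\V(\chi)+\inf_{\sigma\in\Sigma}\big[\sigma\cdot\chi+b(\sigma;\tau)\big],
\label{Op}
\end{equation}
where $b(\sigma;\tau)=\Ns B_\sigma(\tau,\tau)$. If $\Ns=0$, everything involving $\sigma$ and $\chi$ is omitted.

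The infimum is $-\infty$ if some $\chi_s$ vanishes, and is otherwise finite by (\ref{had}). As an infimum of continuous functions it is upper semicontinuous. Let $\one$ be the vector of ones, and choose $\epsilon>0$ with $\sigma^0-\epsilon\one\in\Sigma$. Using this value of $\sigma$ gives $\Omega^\p\le{\rm const}-\epsilon\sum_s\chi_s$, so superlevel sets are compact.

\emph{Upper bound.} For any set $\mathcal A$ of densities and any $\sigma\in\Sigma$,
\begin{equation}
\int_{\chi\in\mathcal A}d\Phi\;e^{\langle\Phi,K\Phi\rangle-D\V(\chi)}\le\exp D\Big\{b(\sigma;\tau_U)+\sup_{\chi\in\mathcal A}\big[\sigma\cdot\chi-\V(\chi)\big]\Big\}.
\label{up}
\end{equation}
Given $t>\Omega^\p(\tau,\chi)$, choose $\sigma$ so that (\ref{Op}), evaluated at this $\sigma$ in place of the infimum, is still below $t$. By (\ref{up}), (\ref{ldp}) and semicontinuity, some neighborhood of $(\tau,\chi)$ contributes at most $e^{Dt}$ to $Z^\p$ for large $N$. Taking $\sigma=\sigma^0-\epsilon\one$ in (\ref{up}) shows that the region $\sum_s\chi_s>r$ contributes at most $e^{D({\rm const}-\epsilon r)}$. The rest of any closed set is compact, and is covered by finitely many neighborhoods of the first kind. This proves the inequality in (\ref{var}).

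\emph{The condensate.} The infimum in (\ref{Op}) need not be attained inside $\Sigma$, which is how Bose condensation appears. To handle this, fix $\tau$, positive densities $\chi$ and a number $h>0$, and minimize instead
\begin{equation}
\sigma\cdot\chi+b(\sigma;\tau)+h^2\langle\one,G_\sigma\one\rangle .
\label{barrier}
\end{equation}
This diverges at infinity by (\ref{had}). It also diverges at the boundary of $\Sigma$, because the lowest eigenvector of $\sigma-K_0$ has non-negative entries. The last term has gradient $-v_s^2$ and Hessian $2v_s(G_\sigma)_{ss'}v_{s'}$, where $v=hG_\sigma\one$ has positive entries. So there is a unique minimizer $\sigma$. With $\rho=-\nabla_\sigma b\ge0$, it satisfies
\begin{equation}
\chi_s=\rho_s+v_s^2,\qquad \langle v,(\sigma-K_0)v\rangle=h\sum_sv_s\le h\sum_s\sqrt{\chi_s}.
\label{gap}
\end{equation}
For any $\sigma'\in\Sigma$, convexity of $b$ shows that $\sigma'\cdot\chi+b(\sigma')$ exceeds $\sigma\cdot\chi+b(\sigma)$ by at least $\langle v,(\sigma'-K_0)v\rangle-\langle v,(\sigma-K_0)v\rangle$. Therefore
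\begin{equation}
0\le\sigma\cdot\chi+b(\sigma;\tau)-\inf_{\sigma'\in\Sigma}\big[\sigma'\cdot\chi+b(\sigma';\tau)\big]\le h\sum_s\sqrt{\chi_s}.
\label{near}
\end{equation}

\emph{Lower bound.} Keep $\sigma$ and $v$ as above. Suppose that for a gauge field $U$ there is a unit vector $e$ in the space of single-site scalar fields with
\begin{equation}
|R[\ell]\,e-e|\le2\delta\qquad\text{for all }\ell .
\label{e}
\end{equation}
In the parent this holds for every $U$, with $\delta=0$: take $e$ to be $N^{-1/2}$ times the identity matrix in the first flavor.

Shift $\Phi=\Phi'+\Phi^0$, where $\Phi^0_s=\sqrt D\,v_s\,e$. The scalar integral in (\ref{Zp}) becomes
\begin{equation}
e^{Db(\sigma;\tau_U)-\langle\Phi^0,(\sigma-K)\Phi^0\rangle}\;
\mathbb E\exp\Big\{D\big[\sigma\cdot\chi(\Phi)-\V(\chi(\Phi))\big]-2\,\Re\langle\Phi^0,(\sigma-K)\Phi'\rangle\Big\},
\label{shift}
\end{equation}
where $\Phi'$ is a centered Gaussian with covariance $(\sigma-K)^{-1}$. The following estimates hold uniformly in $U$, because this covariance is bounded. The density $\chi_s(\Phi)$ has mean $-\partial_{\sigma_s}b(\sigma;\tau_U)+v_s^2$ and variance $O(1/D)$. The term linear in $\Phi'$ has mean zero and variance $O(D)$. By (\ref{e}) and (\ref{gap}),
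\begin{equation}
\langle\Phi^0,(\sigma-K)\Phi^0\rangle=D\Big[h\sum_sv_s+O(\delta)\Big].
\end{equation}

Fix $\epsilon'>0$, and restrict $\tau_U$ to a small neighborhood of $\tau$. By Chebyshev's inequality, with probability tending to one the exponent inside the expectation is within $D\epsilon'$ of $D[\sigma\cdot\chi-\V(\chi)]$. Integrate over $U$ using (\ref{ldp}), shrink the neighborhood, and let $\epsilon'$ and $\delta$ tend to zero. This gives
\begin{equation}
\liminf\omega_N\ge S(\tau)-I(\tau)+\Nf F(\tau,\tau)-\V(\chi)+\sigma\cdot\chi+b(\sigma;\tau)-h\sum_sv_s .
\label{low}
\end{equation}
The right side is at least $\Omega^\p(\tau,\chi)-h\sum_s\sqrt{\chi_s}$. Sending $h\to0$ completes the proof.

\subsection{Symmetry realization}
\label{sec:ssb}

We now show that the flavor symmetry does break. Take a periodic lattice of side $L$ in $d\ge3$ dimensions, with $\kappa_\ell=\kappa$ and $\V=\sum_sV(\chi_s)$. Set $\Delta=\kappa d-K_0$, and define the finite constant
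\begin{equation}
\rho_*=\Ns\int\frac{d^dk}{(2\pi)^d}\,\frac1{\kappa\sum_\mu(1-\cos k_\mu)} .
\end{equation}
Assume that $V$ is differentiable, with $V'(\chi)\le\kappa d$ for $\chi\le\chi_0$, where $\chi_0>\rho_*$. An example is $V=\kappa d\,\chi+\lambda(\chi-\chi_0)^2$ with $\lambda>0$. Add a source $2hN\sum_s\Re\tr\,\phi^1[s]$ to the exponent in (\ref{Zp}). Then, for any gauge coupling and any fermion content,
\begin{equation}
\liminf_{h\downarrow0}\ \liminf_{L\to\infty}\ \liminf_{N\to\infty}\ \frac1{|\Lambda|}\sum_s\Big\langle\frac{\Re\tr\,\phi^1[s]}N\Big\rangle_h\ \ge\ \sqrt{\chi_0-\rho_*}>0 .
\label{ssb}
\end{equation}
Every projection group which acts non-trivially on the first flavor is thus spontaneously broken.

To prove this, note that the source couples only to the identity mode, on which $K$ acts as $K_0$. It therefore adds $h^2\langle\one,G_\sigma\one\rangle$ to $b$ in the upper bound (\ref{up}). It adds $2h\sum_sv_s$ to the lower bound (\ref{low}), and $h\sum_sv_s=h^2\langle\one,G_\sigma\one\rangle$. The two bounds agree, so $\omega(h)$ is given by (\ref{Op}) with (\ref{barrier}) inside the infimum.

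Take a maximizer $(\tau,\chi)$, with its $\sigma$, $\rho$ and $v$. Since the minimizer of (\ref{barrier}) is unique, the minimum is differentiable in $\chi$, with gradient $\sigma$. Hence $\sigma_s=V'(\chi_s)$. Let $0$ label a site where $v_s$ is smallest. The equation $(\sigma-K_0)v=h\one$ gives $(\sigma_0-\kappa d)\,v_0\ge h>0$. The density at this site must then exceed $\chi_0$:
\begin{equation}
\rho_0+v_0^2>\chi_0 .
\label{dense}
\end{equation}
Differentiating (\ref{B}) and using $|\tau(C)|\le1$ gives $\rho_0\le\Ns(G_\sigma)_{00}$. For any real function $f$ on the sites,
\begin{equation}
\langle vf,(\sigma-K_0)vf\rangle=\half\sum_{s,s'}(K_0)_{ss'}v_sv_{s'}(f_s-f_{s'})^2+h\sum_sv_sf_s^2\ \ge\ v_0^2\,\langle f,(\Delta+h/v_0)f\rangle .
\end{equation}
Inverting this matrix inequality yields $(G_\sigma)_{00}\le[(\Delta+h/v_0)^{-1}]_{00}$. If $v_0^2\le\chi_0$, then (\ref{dense}) implies
\begin{equation}
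v_0^2\ge\chi_0-\Ns\big[(\Delta+h/\sqrt{\chi_0})^{-1}\big]_{00},
\end{equation}
and this bound is trivial otherwise. As $L\to\infty$, the right side has a limit no smaller than $\chi_0-\rho_*$.

Finally, use the same shift $\Phi^0$ in the theory with source $2h$. This gives $\omega(2h)\ge\omega(h)+2h\sum_sv_s$. Since $\omega_N$ is convex in $h$, it follows that $\liminf\omega_N'(2h)\ge2|\Lambda|v_0$. This is (\ref{ssb}), because $\omega_N'=2\sum_s\langle\Re\tr\,\phi^1[s]/N\rangle$.

\section{Daughter theories}

\subsection{Projection group and theory space}

Let $\P$ be any finite group, of order $m$, with irreducible representations $r_j$ of dimension $d_j$. The labels $j$ form the theory space $\T$. Let $\P$ act on the colors of a $U(mN)$ theory by $N$ copies of its regular representation, and on the flavors by arbitrary unitary representations $r_{\rm s}$ and $r_{\rm f}$.

By Schur's lemma, the invariant link variables are gauge fields $U^j$ for $\prod_jU(N_j)$, with $N_j=d_jN$. This group has dimension $D=mN^2$. The invariant scalars are $N_j\times N_k$ matrices, pictured as arrows from $j$ to $k$. The number $n^{\rm s}_{jk}$ of such arrows is the multiplicity of $r_k$ in $r_{\rm s}\otimes r_j$, and $n^{\rm f}_{jk}$ is defined likewise. Counting dimensions in $r_{\rm s}\otimes r_j$ and $\bar r_{\rm s}\otimes r_j$, and likewise for the fermions, gives
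\begin{equation}
\sum_kn^{\rm s}_{jk}d_k=\sum_kn^{\rm s}_{kj}d_k=\Ns d_j,\qquad
\sum_kn^{\rm f}_{jk}d_k=\sum_kn^{\rm f}_{kj}d_k=\Nf d_j .
\label{bal}
\end{equation}
Nothing else about the group will be used. By a \emph{daughter} we will mean any finite quiver obeying (\ref{bal}), with $m=\sum_jd_j^2$. Define
\begin{equation}
p_j=\frac{d_j^2}m,\qquad p_{jk}=\frac{n^{\rm s}_{jk}d_jd_k}{\Ns m},\qquad q_{jk}=\frac{n^{\rm f}_{jk}d_jd_k}{\Nf m}.
\end{equation}
Then (\ref{bal}) says that $p_{jk}$ and $q_{jk}$ are probability distributions on pairs of nodes, all of whose marginals equal $p_j$.

\subsection{Projected action}

As in Ref.~\cite{KUY2}, the daughter action is the parent action evaluated on invariant fields and divided by $m$. Collect the invariant scalars at site $s$, multiplied by $\sqrt N$ and with the norm inherited from the parent, into a vector $\Phi_s$. It again has $\Ns D$ components, and the parent's density becomes $\chi_s=|\Phi_s|^2/D$. The result is
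\begin{equation}
Z^\d=\int\prod_jdU^j\,e^{N_j^2S(\tau_j)}\;\det(M+K_{\rm f})\int d\Phi\;e^{\langle\Phi,K\Phi\rangle-D\V(\chi)},
\label{Zd}
\end{equation}
where $\tau_j=\tau_{U^j}$. The determinant includes all fermion arrows, and $R[\ell]\phi=U^j[\ell]\,\phi\,U^k[\ell]^\dagger$ on an arrow from $j$ to $k$.\footnote{Equation (\ref{Zd}) is the projected theory whenever $S$ is linear in $\tau$, as it is for the Wilson action with Wilson loop sources. For other $S$ we take it as the definition.}

We call $\vec\tau=(\tau_j)_{j\in\T}$ \emph{uniform} if $\tau_j$ is independent of $j$. For Abelian $\P$ this is invariance under the theory space symmetry. For general $\P$ it is the vanishing of the twisted loops $\sum_jd_j\,\tr\,r_j(\gamma)\,\tau_j(C)$ for all $\gamma\ne1$ in $\P$.

We call a daughter \emph{bosonic} if every fermion arrow returns to its own node, as happens when $r_{\rm f}$ is trivial. The fermions then merely add $\Nf F(\tau,\tau)$ to $S(\tau)$, in both parent and daughter, so we may set $\Nf=0$.

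\subsection{Large $N$ free energy}

We claim that (\ref{var}) holds in the daughter with
\begin{equation}
\Omega^\d(\vec\tau,\chi)=\sum_jp_j\big[S(\tau_j)-I(\tau_j)\big]+\Nf\sum_{j,k}q_{jk}F(\tau_j,\tau_k)-\V(\chi)+\inf_{\sigma\in\Sigma}\big[\sigma\cdot\chi+b(\sigma;\vec\tau)\big],
\label{Od}
\end{equation}
where $b(\sigma;\vec\tau)=\Ns\sum_{j,k}p_{jk}B_\sigma(\tau_j,\tau_k)$.

The $U^j$ are independent under Haar measure, and $N_j^2=p_jD$. So the argument of Section~\ref{sec:free} applies unchanged, except for the existence of a vector $e$ satisfying (\ref{e}). A bifundamental field has no identity mode, and in general no such vector exists. It can, however, be created at negligible cost.

Fix a unit vector $e_1\in\mathbb C^N$. Let $E_\delta$ be the event that $|U[\ell]e_1-e_1|\le\delta$ for every link. We show that for any open $O\subset\X$ and any $\tau\in O$,
\begin{equation}
\liminf N^{-2}\ln{\rm Haar}\big(\{\tau_U\in O\}\cap E_\delta\big)\ge-I(\tau).
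\label{cheap}
\end{equation}
The unit sphere of $\mathbb C^N$ is covered by $(1+2/\delta)^{2N}$ caps of radius $\delta$. Hence ${\rm Haar}(E_\delta)\ge e^{-cN}$, where $c$ depends only on $\delta$ and $\Lambda$.

Now draw $U$ from Haar measure. For each positively oriented link, draw $x_\ell$ independently and uniformly from the cap around $e_1$. Let $Y_\ell$ be a unitary, depending measurably on $x_\ell$ and $U[\ell]e_1$, which maps $U[\ell]e_1$ to $x_\ell$ and is the identity on the orthogonal complement of these two vectors. Put $\widetilde U[\ell]=Y_\ell\,U[\ell]$.

Given $x_\ell$, the matrix $\widetilde U[\ell]$ maps $e_1$ to $x_\ell$, and its law is invariant under right multiplication by the stabilizer of $e_1$. So $\widetilde U$ is distributed according to Haar measure conditioned on $E_\delta$. On the other hand, $\widetilde U[C]-U[C]$ has rank at most $2|C|$ and norm at most 2, whence
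\begin{equation}
|\tau_{\widetilde U}(C)-\tau_U(C)|\le4|C|/N .
\end{equation}
There is therefore a neighborhood $O'$ of $\tau$ such that, for large $N$,
\begin{equation}
{\rm Haar}\big(\{\tau_U\in O\}\cap E_\delta\big)\ge e^{-cN}\,{\rm Haar}(\tau_U\in O').
\end{equation}
Together with (\ref{ldp}), this proves (\ref{cheap}).

Restrict each $U^j$ to $E_\delta$. Take $e$ to be the rank one matrix $e_1e_1^\dagger$ on one scalar arrow, and zero on all others. Then (\ref{e}) holds. The lower bound now goes through with (\ref{cheap}) in place of (\ref{ldp}), and (\ref{Od}) follows.

\section{Large $N$ equivalence}

\subsection{Removal of the condition on the parent}

Comparing (\ref{Op}) with (\ref{Od}), we see that
\begin{equation}
\Omega^\d(\tau,\dots,\tau,\chi)=\Omega^\p(\tau,\chi)
\label{diag}
\end{equation}
for all $\tau$ and $\chi$. The uniform sector of the daughter thus reproduces the \emph{entire} variational problem of the parent, including its states with a symmetry breaking condensate. Maximizing both sides gives our first result.

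\begin{quote}
\textbf{A.} \emph{For every daughter and all couplings, $\omega^\d\ge\omega^\p$. Equality holds if and only if the daughter has a uniform equilibrium state. Its uniform equilibrium states are then exactly the equilibrium states of the parent.}
\end{quote}

In terms of order parameters, suppose that $\langle|\tau_j(C)-\tau_k(C)|^2\rangle\to0$ in the daughter for all $j$, $k$ and $C$. The measure then concentrates near the closed set of uniform states. It also concentrates near the compact set of equilibrium states, so the two sets meet and $\omega^\d=\omega^\p$. If the parent has only one equilibrium state, all Wilson loops and densities converge in probability to the same values in the two theories. Such uniqueness is compatible with broken $\P$, since $(\tau,\chi)$ does not record the orientation of a condensate.

Correlators follow by differentiation. Let $J$ be a finite set of sources for Wilson loops, densities, or scalar and fermion hopping and mass terms. Each source just changes $S$, $\V$, $\kappa_\ell$, $\eta_\ell$ or $M$, and adds $DJ_i\,\mathcal O_i$ to the action. Suppose that $\omega^\d=\omega^\p$ for all $J$ near zero. Suppose also that 't Hooft scaling holds there, in the sense that the derivatives of order $r+1$ of $\omega_N^\p$ and $\omega_N^\d$ are bounded uniformly in $N$ and $J$. Then
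\begin{equation}
(mN^2)^{r-1}\big\langle\mathcal O_1^\d\cdots\mathcal O_r^\d\big\rangle_{\rm conn}-(N^2)^{r-1}\big\langle\mathcal O_1^\p\cdots\mathcal O_r^\p\big\rangle_{\rm conn}\longrightarrow0 .
\label{corr}
\end{equation}
Indeed, the left side is a derivative of order $r$ of $\omega_N^\d-\omega_N^\p$. It differs from the corresponding difference quotient with step $\epsilon$ by $O(\epsilon)$, uniformly in $N$, and that quotient tends to zero.

The remaining condition on the daughter cannot be dropped in general, as a lattice version of Tong's example \cite{Tong} shows. Take a ring of even length $L$, with $S=0$, no scalars, and periodic fermions of mass $m_{\rm f}$ and hopping parameter $\eta$. A loop functional is a distribution of holonomy eigenvalues, with moments $u_l$, and $I=\sum_{l\ge1}|u_l|^2/l$ \cite{HP}. For holonomy $e^{i\theta}$ the fermion determinant is
\begin{equation}
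\prod_{k=1}^L\Big(m_{\rm f}+i\eta\sin\frac{2\pi k+\theta}L\Big)\propto|1-xe^{i\theta}|^2,\qquad x=e^{-L\,{\rm arcsinh}(m_{\rm f}/\eta)} .
\end{equation}
Hence $F={\rm const}-2\sum_lx^l\,\Re(u_l\overline{u_l'})/l$, and $\Omega^\p$ is largest when all $u_l$ vanish. In the $\Z_2$ daughter with odd fermions, the distributions $(1\pm\cos\theta)/2\pi$ give $\omega^\d\ge\omega^\p+(2\Nf x-1)/4$. Equivalence fails for light fermions.

\subsection{Unconditional equivalence for the scalar $\Z_2$ projection}

Consider the bosonic $\Z_2$ daughter in which all scalars are odd, so that $p_{12}=p_{21}=\half$. Given $\sigma^1,\sigma^2\in\Sigma$, let $\sigma_s=(\sigma^1_s\sigma^2_s)^{1/2}$. By (\ref{w}), $w_\sigma=(w_{\sigma^1}w_{\sigma^2})^{1/2}$. These weights are summable by the Cauchy--Schwarz inequality, so $\sigma\in\Sigma$. Completing squares gives
\begin{equation}
\sigma\cdot\chi+\Ns B_\sigma(\tau_1,\tau_2)=\half\sum_{j=1,2}\big[\sigma^j\cdot\chi+\Ns B_{\sigma^j}(\tau_j,\tau_j)\big]-\mathcal R,
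\end{equation}
where
\begin{equation}
\mathcal R=\half\sum_s\chi_s\Big(\sqrt{\sigma^1_s}-\sqrt{\sigma^2_s}\Big)^2+\frac{\Ns}2\sum_C\Big|\sqrt{w_{\sigma^1}(C)}\,\tau_1(C)-\sqrt{w_{\sigma^2}(C)}\,\tau_2(C)\Big|^2 .
\end{equation}

Let $(\tau_1,\tau_2,\chi)$ be an equilibrium state of the daughter. Let $\sigma^j$ run through a minimizing sequence for the infimum in $\Omega^\p(\tau_j,\chi)$. Then
\begin{equation}
\omega^\d\le\half\big[\Omega^\p(\tau_1,\chi)+\Omega^\p(\tau_2,\chi)\big]-\limsup\mathcal R\le\omega^\p-\limsup\mathcal R .
\end{equation}
Result A forces $\omega^\d=\omega^\p$ and $\mathcal R\to0$. By (\ref{had}), the two sequences stay in a compact subset of $(0,\infty)^\Lambda$, so we may assume that they converge. The first term of $\mathcal R$ shows that their limits agree. The second then shows that $\tau_1(C)=\tau_2(C)$ for every loop.

\begin{quote}
\textbf{B.} \emph{For the $\Z_2$ projection with odd scalars and even fermions, $\omega^\d=\omega^\p$ and every equilibrium state of the daughter is uniform. This holds for all gauge couplings, hopping parameters, fermion masses and stable scalar potentials.}
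\end{quote}

The equality holds on every finite lattice and in the presence of the sources $J$, so it survives a subsequent infinite volume limit. It applies in particular to the theories of Section~\ref{sec:ssb}, in which this very $\Z_2$ is spontaneously broken. Unbroken projection symmetry is therefore not necessary for the equivalence of free energies and Wilson loop generating functionals.

\subsection{Equivalence of all daughters}

For a general daughter, write $\|\xi\|_\sigma^2=\sum_Cw_\sigma(C)|\xi(C)|^2$. Since both marginals of $p_{jk}$ equal $p_j$,
\begin{equation}
\sum_{j,k}p_{jk}B_\sigma(\tau_j,\tau_k)=\sum_jp_jB_\sigma(\tau_j,\tau_j)-\half\sum_{j,k}p_{jk}\|\tau_j-\tau_k\|_\sigma^2 .
\label{ferro}
\end{equation}
At fixed $\sigma$, scalars thus favor alignment of neighboring nodes. For a pair $y=(\tau,\tau')$, define
\begin{equation}
\begin{split}
\alpha(y)&=\half\big[S(\tau)-I(\tau)+S(\tau')-I(\tau')\big]+\Nf F(\tau,\tau'),\\
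\beta_\sigma(y)&=\half\Ns\big[B_\sigma(\tau,\tau)+B_\sigma(\tau',\tau')\big],
\end{split}
\end{equation}
and set
\begin{equation}
g(\sigma)=\max_y\big[\alpha(y)+\beta_\sigma(y)\big],\qquad
\bar\omega=\sup_{\chi>0}\Big\{\inf_{\sigma\in\Sigma}\big[\sigma\cdot\chi+g(\sigma)\big]-\V(\chi)\Big\}.
\label{bar}
\end{equation}
If $\Ns=0$, then $\bar\omega=g=\max\alpha$.

The function $g$ has a simple meaning. For a Gaussian potential $\V=\sigma\cdot\chi$, the last two terms of (\ref{Od}) have maximum $b(\sigma;\vec\tau)$ over $\chi$, attained at $\chi=-\nabla_\sigma b$. So $g(\sigma)$ is the value of $\omega$ for the $(-1)^F$ daughter, which has odd fermions and even scalars, with this potential. If $\Nf=0$, it is the value of $\omega$ for the parent with this potential.

\begin{quote}
\textbf{C.} \emph{Every daughter satisfies $\omega^\p\le\omega^\d\le\bar\omega$. The upper bound is the limit of $\omega^\d$ along a sequence of Abelian projections. Hence all daughters are equivalent to the parent if and only if $\bar\omega=\omega^\p$. In that case, $\tau_j=\tau_k$ across every scalar arrow in every equilibrium state.}
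\end{quote}

For the upper bound, use (\ref{ferro}) and write each average over nodes as an average over fermion arrows, with weights $q_{jk}$. (If $\Nf=0$, take $q_{jk}=p_j\delta_{jk}$.) This gives, for every $\sigma\in\Sigma$,
\begin{equation}
\Omega^\d(\vec\tau,\chi)\le\sigma\cdot\chi+g(\sigma)-\V(\chi)-\half\Ns\sum_{j,k}p_{jk}\|\tau_j-\tau_k\|_\sigma^2 .
\end{equation}
Letting $\sigma$ run through a minimizing sequence for $\sigma\cdot\chi+g(\sigma)$ shows that $\omega^\d\le\bar\omega$. Such a sequence is bounded, by (\ref{had}), so each $w_\sigma(C)$ stays away from zero. If $\omega^\d=\bar\omega$, the last term must tend to zero in any equilibrium state. This proves the final assertion.

To show that $\bar\omega$ is approached, we let the daughter separate into phases along a long theory space. For $\Ns=0$ the $(-1)^F$ daughter already attains it, so take $\Ns>0$. Fix $\chi>0$ and a number $t<\inf_\sigma[\sigma\cdot\chi+g(\sigma)]$. For each $y$ with $\alpha(y)$ finite, let
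\begin{equation}
f_y(\sigma)=\alpha(y)+\sigma\cdot\chi+\beta_\sigma(y).
\end{equation}
The series for $\beta_\sigma$ has non-negative terms. It therefore extends $f_y$ to a lower semicontinuous function, possibly infinite, on $\overline\Sigma\cap(0,\infty)^\Lambda$. Moreover $f_y\ge\alpha(y)+c_0$, where $c_0(\sigma)=\sigma\cdot\chi-\Ns\sum_s\ln\sigma_s$, so the sets $\{f_y\le t\}$ are compact.

These sets have no common point. If $\sigma$ were one, then $\sigma'=\sigma+\epsilon\one\in\Sigma$ would satisfy $\sigma'\cdot\chi+g(\sigma')\le t+\epsilon\sum_s\chi_s$, which contradicts the choice of $t$ for small $\epsilon$. By compactness, there are finitely many $y_1,\dots,y_r$ with $\max_if_{y_i}>t$ throughout $\Sigma$.

The $f_{y_i}$ are convex. The set of $z\in\mathbb R^r$ such that $z_i\ge f_{y_i}(\sigma)$ for all $i$, for some $\sigma\in\Sigma$, is then convex and disjoint from $(-\infty,t)^r$. A separating hyperplane provides weights $\pi_i\ge0$, with sum one, such that
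\begin{equation}
\sum_i\pi_if_{y_i}(\sigma)\ge t\qquad\text{for all }\sigma\in\Sigma .
\label{mix}
\end{equation}

Now take $\P=\Z_n\times\Z_2$. Give every scalar charge $(1,0)$ and every fermion charge $(0,1)$. Theory space is then a circular ladder, with scalars along its rails and fermions on its $n$ rungs. Assign $y_i$ to $\pi_in+O(1)$ consecutive rungs. For any $\epsilon>0$ and large $n$, at least a fraction $(1-\epsilon)\pi_i$ of all pairs of adjacent rungs carry $y_i$ on both. Bounding the remaining scalar terms by (\ref{had}), and using (\ref{mix}), we obtain from (\ref{Od})
\begin{equation}
\liminf_{n\to\infty}\omega^\d\ge(1-\epsilon)\,t+\epsilon\Big[\sum_i\pi_i\alpha(y_i)+\min c_0\Big]-\V(\chi).
\end{equation}
Sending $\epsilon\to0$, and then optimizing over $t$ and $\chi$, completes the proof of result C.

The condition $\bar\omega=\omega^\p$ simplifies in two important cases.

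First, let the scalars be absent, or Gaussian with $\V=\sigma\cdot\chi$. Then $\bar\omega\le g(\sigma)$, so the $(-1)^F$ daughter attains the upper bound. \emph{If this one daughter is equivalent to the parent, then so is every other.} For bosonic daughters we may set $\Nf=0$, in which case $g(\sigma)=\omega^\p$. \emph{Every bosonic daughter of a theory with Gaussian scalars is therefore equivalent to its parent, at all couplings.}

Second, consider bosonic daughters with an arbitrary potential, so that $g$ is a property of the parent alone. \emph{If $g$ is differentiable on $\Sigma$, then every bosonic daughter is equivalent to the parent, for every $\V$.} The hypothesis says that the Gaussian parent has no first order transition as its local scalar masses are varied.

To see this, fix $\chi>0$ and minimize (\ref{barrier}) with $g$ in place of $b$. At the minimizer $\sigma$, choose $\tau$ with $S(\tau)-I(\tau)+b(\sigma;\tau)=g(\sigma)$. As a function of $\sigma$, the left side lies below $g$ and touches it, so the gradients agree. Thus $\sigma$ also minimizes (\ref{barrier}) for this $\tau$, and (\ref{near}) gives
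\begin{equation}
\omega^\p\ge\Omega^\p(\tau,\chi)\ge\sigma\cdot\chi+g(\sigma)-\V(\chi)-h\sum_s\sqrt{\chi_s}.
\end{equation}
Letting $h\to0$ and maximizing over $\chi$ yields $\omega^\p\ge\bar\omega$.

\subsection{Finite $N$ corrections and the twisted sector}

Take a bosonic daughter with all $d_j=1$ and with $\V=\sigma\cdot\chi$. The scalar integral is then exactly $e^{Db(\sigma;\vec\tau)}$, so (\ref{ferro}) becomes an identity between measures at finite $N$. Let $\xi_j(C)=\tr\,U^j[C]-\langle\tr\,U[C]\rangle_{\rm p}$, where the expectation is taken in the $U(N)$ parent. The probability measures for the gauge fields satisfy
\begin{equation}
d\mu^\d=\frac{(Z^\p)^m}{Z^\d}\;e^{-Q}\prod_jd\mu^\p(U^j),\qquad
Q=\half\sum_{j,k}n^{\rm s}_{jk}\,\|\xi_j-\xi_k\|_\sigma^2 .
\label{exact}
\end{equation}
Since $Q\ge0$, we have $Z^\d\le(Z^\p)^m$. In the product measure the $\xi_j$ are independent and centered, so $\langle Q\rangle\le m\Ns\langle\|\xi\|_\sigma^2\rangle_{\rm p}$. Jensen's inequality gives
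\begin{equation}
0\le\omega_N^\p-\omega_N^\d\le\frac{\Ns}{N^2}\sum_Cw_\sigma(C)\,{\rm Var}_{\rm p}\big(\tr\,U[C]\big).
\label{finite}
\end{equation}

Now suppose that the loops of the parent have the usual Gaussian fluctuations. Precisely, suppose that $\xi$ converges in law, in the real Hilbert space with norm $\|\cdot\|_\sigma$, to a centered Gaussian with covariance operator $\Gamma$. The function $e^{-Q}$ is bounded, continuous and positive, so (\ref{exact}) passes to the limit.

Let $\lambda_\nu$ be the eigenvalues of the quadratic form $\sum_{j,k}n^{\rm s}_{jk}(x_j-x_k)^2$ on $\mathbb R^m$. Let $\hat\xi_\nu$ be the components of $(\xi_j)$ along its orthonormal eigenvectors. In the limiting product measure the $\hat\xi_\nu$ are independent, each with covariance $\Gamma$, and $Q=\half\sum_\nu\lambda_\nu\|\hat\xi_\nu\|_\sigma^2$. Performing the Gaussian integrals in an eigenbasis of $\Gamma$ gives the last result.

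\begin{quote}
\textbf{D.} \emph{The bound (\ref{finite}) holds for every $N$ and every gauge coupling. If the parent's loops have Gaussian fluctuations, then in the daughter the modes $\hat\xi_\nu$ converge in law to independent Gaussians with covariances $\Gamma_\nu$, and}
\begin{equation}
\Gamma_\nu=\Gamma\,(1+\lambda_\nu\Gamma)^{-1},\qquad
\frac{Z^\d}{(Z^\p)^m}\longrightarrow\prod_\nu\det(1+\lambda_\nu\Gamma)^{-1/2}.
\end{equation}
\end{quote}

For $\P=\Z_m$ with scalar charges $c_a$, the eigenvalues are $\lambda_\nu=4\sum_a\sin^2(\pi\nu c_a/m)$. The neutral mode has $\lambda_0=0$ and reproduces the parent. The other modes form the twisted sector, whose fluctuations are thus also fixed by the parent.

\subsection{Scope of the equivalence}

These results do not assert that \emph{all} neutral operators agree when $\P$ is broken. The rank one condensate of Section 4 reproduces the bilinears that appear in the action, but gives $\tr(\phi^\dagger\phi)^2/N$ a value of order $N$. For the same reason, result A relies on the potential being a function of $\tr\,\phi^\dagger\phi$, as it is in Refs.~\cite{KUY1,KUY2}.

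When $\P$ is unbroken, our results may be combined with the neutral sector equivalence of Ref.~\cite{KUY2}, at the level of rigor of that work. The best value of $\omega$ within the neutral sector of either theory is then $\omega^\p$. Wherever results B and C give $\omega^\d=\omega^\p$, the daughter's free energy is therefore minimized within its neutral sector. Condition (\emph{ii}) need not be checked separately, and all neutral correlators in that state agree with those of the parent.

For projections which act on fermion flavors, result C reduces the question of equivalence for all daughters at once to the free energy of the $(-1)^F$ daughter with Gaussian scalars. Whether that theory breaks its $\Z_2$ symmetry in four infinite dimensions is a dynamical question, which the present arguments do not decide.

\end{document}
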